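# FINITE SAMPLE CONTROL OF GENERALIZED ERROR RATES BY THE BOOTSTRAP, FOR ANY NUMBER OF HYPOTHESES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $s$ hypotheses about bounded means are tested from $n$ observations, with nothing known about the dependence among the tests. We show that the data reveal how far the bootstrap can be trusted. Let $\hat W\le s$ be the Wills functional of the columns of the data matrix. The bootstrap error for an expected maximum is at most a constant times $(1+\log\hat W)/\sqrt n$, and the same quantity governs all order statistics simultaneously. A correction computed from $\hat W$ therefore gives finite sample control of the $k$-FWER and of the false discovery proportion, for every $n$, $s$ and $k$ and every distribution. No condition on symmetry, variances or entropy is imposed. The correction vanishes whenever $\log\hat W=o_P(\sqrt n)$, and this condition cannot be relaxed to $O_P(\sqrt n)$. It holds if $\log s=o(\sqrt n)$. For a pregaussian class, it holds if and only if the class is Donsker.

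*Key words and phrases.* Bootstrap, false discovery proportion, generalized familywise error rate, step-down procedure, Wills functional.

## 1. Introduction

The purpose of this paper is to make bootstrap control of generalized error rates valid in finite samples, however many hypotheses there are, while keeping its adaptation to dependence.

Let $X_1,\dots,X_n$ be i.i.d. from an arbitrary distribution $P$ on $[0,1]^s$ with mean $\theta$. We test $H_j:\theta_j\le\theta_j^0$ using $T_{n,j}=\sqrt n(\bar X_j-\theta_j^0)$. Two-sided problems are covered by appending the coordinates $1-X_{ij}$. Hypotheses about quantiles of unrestricted data are covered by taking the $X_{ij}$ to be indicators.

The $k$-FWER is the chance that at least $k$ true hypotheses are rejected. The false discovery proportion (FDP) is the fraction of rejections that are erroneous, with $0/0=0$. We want, for the given $n$ and all $P$,

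$$k\text{-FWER}_P\le\alpha\qquad\text{or}\qquad P\{\mathrm{FDP}>\gamma\}\le\alpha. \tag{1}$$

Romano and Wolf [22] obtained (1) by resampling, in the limit $n\to\infty$ with $s$ and $P$ fixed. Later asymptotic theory lets $s$ grow, subject to a bound on $\log s$ [7, 8, 11]. Finite sample resampling methods rely on an invariance of the null distribution [5, 14], or else use inequalities that remain conservative in the limit [1]. For a single bounded mean, validity and asymptotic efficiency are known to be compatible [21]. Some restriction such as boundedness is unavoidable [2].

Two things are needed to reconcile validity with efficiency in (1). The first is a bound on the bootstrap error that can be computed from the data and does not involve $s$. The second is that the bound must hold for all ranks at once, because an FDP procedure chooses its rank from the data. Theorem 2.2 provides both.

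Section 2 contains the approximation results. Sections 3 and 4 apply them to the $k$-FWER and the FDP. Section 5 examines when the correction is negligible, and Section 6 makes comparisons with earlier work. The proofs are deferred to the Appendix. The letter $C$ denotes absolute constants, all of which can be computed from the proofs.

## 2. Basic results for the bootstrap

Let $\xi_1,\dots,\xi_n$ be independent random signs, and put

$$V=\sqrt n(\bar X-\theta),\qquad V^*=n^{-1/2}\sum_i\xi_i(X_i-\bar X).$$

We write $P^*$ and $E^*$ for probability and expectation given the data. The $k$th largest coordinate of $x$ is $k\text{-}\max(x)$.

### 2.1. The number of distinguishable tests

Let $g$ be standard normal in $\mathbb R^n$, with density $\phi$. For a finite set $A\subset\mathbb R^n$, define

$$W(A)=\int\max_{a\in A}\phi(y-a)\,dy=\sum_{a\in A}\Pr\{a\text{ is the point of }A\text{ nearest to }a+g\}. \tag{2}$$

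This is the Wills functional, known in coding theory as the Shtarkov integral; see [18, 25]. Let $\hat W$ be its value on the set of columns $(X_{1j},\dots,X_{nj})$, $j\le s$. Thus $\hat W$ is the expected number of distinct columns that remain recognizable after unit noise is added to each entry. In particular, $1\le\hat W\le s$. Given $\beta\in(0,1/2]$, set

$$\hat r=\frac{\log\hat W+\log(1/\beta)}{\sqrt n}.$$

### 2.2. Expected maxima

Consider functions $x\mapsto\max_{e\in\mathcal E}(\langle e,x\rangle+a_e)$, where the $a_e$ are real and $\mathcal E$ is a set of nonnegative integer vectors with coordinate sum at most $d$. Let $\mathcal C_d$ be the set of finite convex combinations of such functions.

**Theorem 2.1.** *For all $n,s,P,d$ and every $f\in\mathcal C_d$, with probability at least $1-\beta$,*

$$|E^*f(V^*)-Ef(V)|\le Cd^2\hat r.$$

### 2.3. Critical values for order statistics

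A *template* is a nonrandom sequence $c_1,\dots,c_s$ in $\mathbb R\cup\{\infty\}$, not all infinite. For $0\le\eta<1$, let

$$\Gamma_\eta(x)=\max_{k\le s}\bigl\{\lceil(1-\eta)k\rceil\text{-}\max(x)-c_k\bigr\}.$$

The true and bootstrap critical values are

$$q(\alpha,\eta)=\inf\{t:P\{\Gamma_\eta(V)>t\}\le\alpha\},\qquad \hat q(\alpha,\eta)=\inf\{t:P^*\{\Gamma_\eta(V^*)>t\}\le\alpha\}.$$

Both are taken to be $+\infty$ when $\alpha\le0$. They are nonincreasing in $\alpha$ and nondecreasing in $\eta$.

**Theorem 2.2.** *There is an absolute constant $C_0$ with the following properties, for all $n,s,P$, all templates and all $\alpha\in(0,1)$.*

(i) *Let $d=1+\sum_{k:c_k<\infty}(k-1)$ and $0<\varepsilon<\alpha$. With probability at least $1-\beta$,*

$$q(\alpha,0)\le\hat q(\alpha-\varepsilon,0)+C_0d^2\hat r/\varepsilon,$$

*and the same inequality holds with $q$ and $\hat q$ interchanged.*

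(ii) *Let $\hat\varepsilon=C_0\hat r^{1/11}$. With probability at least $1-\beta$,*

$$q(\alpha,0)\le\hat q(\alpha-\hat\varepsilon,\hat\varepsilon)+\hat\varepsilon,$$

*and the same inequality holds with $q$ and $\hat q$ interchanged.*

Part (i) keeps the ranks exact, and is useful when they are small. Part (ii) is the main result: its correction does not depend on the template at all. For $\beta<\alpha$ it leads to the critical value

$$\hat c=\hat q(\alpha-\beta-\hat\varepsilon,\hat\varepsilon)+\hat\varepsilon. \tag{3}$$

**Corollary 2.1.** (i) *For all $n,s,P$, we have $P\{\Gamma_0(V)>\hat c\}\le\alpha$.*

(ii) *For $0<\varepsilon<(\alpha-\beta)/2$,*

$$P\{\hat\varepsilon\le\varepsilon\ \text{ and }\ \hat c>q(\alpha-\beta-2\varepsilon,2\varepsilon)+2\varepsilon\}\le\beta.$$

*Both statements persist if $\hat W$ is replaced by any larger statistic.*

**Remark 2.1.** Take $\beta=\alpha/(2n)$, and let $s$, $P$ and the template vary freely with $n$. If $\log\hat W=o_P(\sqrt n)$, then for some $\varepsilon_n\to0$, with probability tending to one,

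$$q(\alpha,0)\le\hat c\le q(\alpha-\varepsilon_n,\varepsilon_n)+\varepsilon_n. \tag{4}$$

So $\hat c$ agrees with the critical value of an oracle who knows the law of $V$, up to vanishing changes in level, relative rank and threshold.

## 3. Finite sample control of the $k$-FWER

Fix $k$. For $K\subset\{1,\dots,s\}$ with $|K|\ge k$, let $\hat c_K$ be (3) for the coordinates in $K$ and the template whose only finite entry is $c_k=0$. Compute $\hat\varepsilon$ once, from all $s$ columns. We use these values in the step-down scheme of [22].

**Algorithm 3.1.**

1. Reject each $H_j$ with $T_{n,j}>\hat c_{\{1,\dots,s\}}$. Stop if there are fewer than $k$ rejections.
2. Let $A$ index the surviving hypotheses. Reject $H_j$, $j\in A$, if $T_{n,j}>\hat c_{A\cup I}$ for every set $I$ of $k-1$ rejected indices.
3. Repeat step 2 until nothing changes.

**Theorem 3.1.** *Algorithm 3.1 satisfies $k\text{-FWER}_P\le\alpha$ for all $n,s,k$ and $P$.*

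Remark 2.1 applies to $\hat c_K$ for any nonrandom sequence of sets $K$, with no restriction on $k$.

**Remark 3.1.** When $\hat r$ is large, (3) is infinite. One may always replace $\hat c_K$ by its minimum with $[\frac12\log(|K|/(k(\alpha-\beta)))]^{1/2}$. By the Hoeffding and Markov inequalities this number is at least $q(\alpha-\beta,0)$, so the proofs are unaffected.

## 4. Finite sample control of the FDP

Calibrating each rank separately, as in [22], need not control the FDP in finite samples [9]. We therefore calibrate a whole template, following [5, 14, 17].

**Algorithm 4.1.**

1. Fix a template and compute $\hat c$ from (3).
2. Form the sets $R_k=\{j:T_{n,j}>c_k+\hat c\}$.
3. Reject the largest $R_k$ for which $k-1\le\gamma|R_k|$.

**Theorem 4.1.** *For all $n,s$ and $P$, with probability at least $1-\alpha$, every $R_k$ contains at most $k-1$ true hypotheses. On this event Algorithm 4.1 has $\mathrm{FDP}\le\gamma$, simultaneously for all $\gamma\in[0,1)$.*

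## 5. When the correction vanishes

The condition $\log\hat W=o_P(\sqrt n)$ holds for all $P$ if $\log s=o(\sqrt n)$. Since $\hat W$ is at most the number of distinct columns, it also holds for any number of indicators from a class of VC dimension $o(\sqrt n/\log n)$. It is preserved under unions of $\exp(o(\sqrt n))$ families that satisfy it uniformly, because $W$ is subadditive.

The boundary $\sqrt n$ is sharp, even for $k=1$.

**Proposition 5.1.** *Let the $X_{ij}$ be independent Bernoulli$(1/4)$ variables, and let $s=\lceil e^{\kappa\sqrt n}\rceil$ with $\kappa>0$. Take $\Gamma_0(x)=\max_jx_j$. For every fixed $\alpha\in(0,1)$ and $u<\kappa/6$,*

$$P\{\max_jV_j>\hat q(\alpha,0)+u\}\to1.$$

Thus the uncorrected bootstrap can have FWER tending to one when $\hat r$ is bounded by an arbitrarily small constant. Also, for fixed $\varepsilon$, the order $\hat r$ in Theorem 2.2(i) cannot be reduced.

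In the classical setting the condition has an exact meaning. Let $\mathcal F$ be a fixed countable class of $[0,1]$-valued functions of i.i.d. observations with law $Q$. Let $\hat W(\mathcal F)$ be the supremum of $\hat W$ over finite subclasses.

**Proposition 5.2.** *The class $\mathcal F$ is $Q$-Donsker if and only if it is $Q$-pregaussian and $\log\hat W(\mathcal F)=o_P(\sqrt n)$.*

By [13], the Donsker property is what characterizes bootstrap convergence to the Gaussian limit. So the correction vanishes throughout the range of that theory.

## 6. Comparison with related methods

For the maximum, high-dimensional bootstrap theory began with [7]. Rates at or near $n^{-1/2}$ under general covariance were obtained recently [8, 16]. Our Lemma A.1 is a comparison of the same order, and we claim no priority for it. We prove it in the form needed here, with arbitrary offsets and no variance condition.

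Slight inflation of bootstrap critical values was studied in [10]. Finite sample intervals with widths close to the Gaussian benchmark, under conditions on the dimension, are the subject of [19]. Entropy-free approximations for suprema are given in [12]. These results concern a single maximum. The work on $k$th largest coordinates in [11, 23] treats one rank or the top few, with bounds that depend on the dimension.

Theorem 2.2 differs in three respects. Its correction is observable and free of $s$. It treats all ranks jointly. It reaches the sharp boundary $\sqrt n$.

The description of $\log W$ through covering numbers and local Gaussian widths is due to Mourtada [18], and it suggested our choice of $\hat W$. Lemma A.2 combines that idea with a localization argument of the kind used in [3]. Proposition 5.2 belongs to the tradition of random entropy criteria for the central limit theorem; see [15].

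## 7. Concluding remarks

For bounded means, finite sample control of generalized error rates has no asymptotic cost, in the sense of (4), whenever $\log\hat W=o_P(\sqrt n)$.

The results have limits. The constants are large (the proof gives roughly $10^5$ in Theorem 2.1), so the procedures are not yet practical at ordinary sample sizes. The exponent $1/11$ is not claimed to be optimal. The template must be fixed in advance. Finally, Proposition 5.1 is a lower bound for the bootstrap considered here, not for every conceivable method.

## APPENDIX A: PROOFS

The first lemma uses the smooth maximum and Slepian–Stein interpolation, as in [7]. A shift by $\log\pi$ absorbs the third-order error.

**Lemma A.1.** *Let $Y_1,\dots,Y_n$ be independent centered vectors in $[-b,b]^N$ with sum $S$. Let $G$ be centered Gaussian with the covariance of $S$. For every $a\in\mathbb R^N$,*

$$|E\max_j(S_j+a_j)-E\max_j(G_j+a_j)|\le60\,b\log N.$$

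**Proof.** Scale so that $b=1/2$. With $\operatorname{osc}v=\max_jv_j-\min_jv_j$, we then have $\operatorname{osc}Y_i\le1$. Put

$$L(z)=24\log\sum_je^{(z_j+a_j)/24},\qquad F(t,y)=EL(y+\sqrt{1-t}\,G).$$

The function $L$ exceeds $\max_j(z_j+a_j)$ by between $0$ and $24\log N$. Both $p=\nabla L$ and $\pi=\nabla_yF$ are positive probability vectors. Define

$$H=\nabla_y^2F,\quad M=\operatorname{diag}(\pi)^{-1}H,\quad B_j=-\nabla_y^2\log\pi_j,\quad I[v]=\sum_j\pi_j(Mv)_j^2 .$$

Note that $(Mv)_j=\partial_v\log\pi_j$.

*Step 1: derivative bounds.* We have $\partial_v\log p_j=(v_j-\langle p,v\rangle)/24$ and $\partial_v^2\log p_j=-\operatorname{Var}_p(v)/24^2$. Since $\pi_j$ is an average of translates of $p_j$,

$$|(Mv)_j|\le\operatorname{osc}(v)/24,\qquad 0\le B_j[v,v]\le(\operatorname{osc}(v)/48)^2. \tag{5}$$

The lower bound on $B_j$ is Prékopa's theorem that marginals of log-concave functions are log-concave. The upper bound holds because the second logarithmic derivative of a mixture is a weighted mean of those of its components, plus a variance. Also $0\le H[v,v]\le\sum_j\pi_jv_j^2/24$. Hence $M$ is self-adjoint in $L^2(\pi)$, with spectrum in $[0,1/24]$.

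Now $\partial_v^2\pi_j=\pi_j\{(Mv)_j^2-B_j[v,v]\}$, and these terms sum to zero. Therefore $\sum_j\pi_jB_j[v,v]=I[v]$. It follows that

$$|\partial_uH[v,v]|\le\operatorname{osc}(u)I[v],\qquad|\partial_uI[v]|\le\operatorname{osc}(u)I[v]/12. \tag{6}$$

For the first bound, write $\partial_uH[v,v]=\sum_ju_j\partial_v^2\pi_j$ and center $u$ at its midrange. For the second, write

$$\partial_uI[v]=\sum_j\pi_j(Mu)_j(Mv)_j^2-2\sum_j\pi_j(Mv)_jB_j[u,v].$$

Then use (5), the bound $|B_j[u,v]|\le\operatorname{osc}(u)B_j[v,v]^{1/2}/48$, and Cauchy–Schwarz.

*Step 2: the shifted potential.* Let $\lambda=\pm6$, and define $y=y(t,x)$ by

$$y+\lambda\log\pi(t,y)=x.$$

By (5), $y\mapsto x-\lambda\log\pi(t,y)$ is a contraction in the sup norm with constant $1/2$. So the solution is unique, continuous in $(t,x)$, and smooth for $t<1$. Set $\Phi(t,x)=F(t,y(t,x))$. Differentiate the defining equation and take the inner product with $\pi$. Since $\sum_jd\pi_j=0$, we get $\langle\pi,dy\rangle=\langle\pi,dx\rangle$. Thus

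$$\nabla_x\Phi=\pi(t,y),\qquad\partial_t\Phi=(\partial_tF)(t,y).$$

If $\lambda=6$, then $y\ge x$, and convexity gives

$$0\le\Phi(t,x)-F(t,x)\le\langle\pi,y-x\rangle\le6\log N.$$

If $\lambda=-6$, then $y\le x$, and Jensen's inequality gives

$$0\le F(t,x)-\Phi(t,x)=24E\log\sum_jp_j(y+\sqrt{1-t}\,G)\,\pi_j^{-1/4}\le24\log\sum_j\pi_j^{3/4}\le6\log N.$$

*Step 3: interpolation.* Let $h(t)=E\Phi(t,\sqrt t\,S)$. Fix $i$, write $Y=Y_i$, and let $Y'$ be an independent copy. Put $y_r=y(t,\sqrt t(S-Y+rY))$ for $0\le r\le1$. A subscript $r$ will mean evaluation at $(t,y_r)$.

We have $dy_r/dr=\sqrt t\,w_r$, where $w_r=Y-\lambda M_rw_r$. By (5), $\operatorname{osc}w_r\le1+\frac12\operatorname{osc}w_r$, so $\operatorname{osc}w_r\le2$. Since $Y$ is centered and independent of $y_0$, the derivative $2h'(t)$ is the sum over $i$ of

$$E\Bigl\{\int_0^1H_r[Y,Y]\,dr-H_1[Y',Y']\Bigr\}-\lambda E\int_0^1\langle M_rY,(1+\lambda M_r)^{-1}M_rY\rangle_{\pi_r}\,dr. \tag{7}$$

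Integrating (6) along the path gives

$$e^{-1/6}I_0[v]\le I_r[v]\le e^{1/6}I_0[v],\qquad|H_r[v,v]-H_0[v,v]|\le2re^{1/6}I_0[v].$$

Also $EH_0[Y,Y]=EH_0[Y',Y']$. So the first expectation in (7) is at most $3e^{1/6}EI_0[Y]$ in absolute value. By the spectral bound, the second is at least $\frac45e^{-1/6}EI_0[Y]$.

Because $\frac{24}5e^{-1/6}>3e^{1/6}$, the function $h$ is nonincreasing for $\lambda=6$ and nondecreasing for $\lambda=-6$. Comparing $h(0)$ with $h(1)$ and using Step 2 bounds the difference of the expected maxima by $30\log N$ in each direction. □

We use two concentration results from [6], Theorems 6.7, 6.9 and 6.12. Let $Z$ be a function of independent variables, and let $Z_i\le Z$ not depend on the $i$th variable. Let $\nu>0$.

* **(C1)** If $Z\ge0$, $Z-Z_i\le1$ and $\sum_i(Z-Z_i)\le Z$, then each of the events $Z>2EZ+2\nu$ and $Z<EZ/2-\nu$ has probability at most $e^{-\nu}$. This covers conditional Rademacher averages of $[-1,1]$-valued functions, and maxima of sums of $[0,1]$-valued functions.
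* **(C2)** If $Z-Z_i\le b$ and $\sum_i(Z-Z_i)^2\le v$, then $|Z-EZ|\le\sqrt{2v\nu}+b\nu$ with probability at least $1-2e^{-\nu}$.

For a map $\tau$ of $\{1,\dots,s\}$ into itself, write

$$D_{ij}=X_{ij}-X_{i\tau(j)},\qquad\hat R=E^*\max_j\Bigl|\sum_i\xi_iD_{ij}\Bigr|,\qquad R=E\hat R.$$

**Lemma A.2.** *Let $\nu\ge1$. There are a nonrandom integer $\mu\ge\nu$ and a nonrandom map $\tau$, taking at most $e^\mu$ values, such that $nED_{1j}^2\le32\mu$ for all $j$. Moreover, $\Delta=\mu+R$ satisfies*

$$P\{\Delta>C(\log\hat W+\nu)\}\le3e^{-\nu}.$$

**Proof.** By (2), $W$ is monotone under inclusion and invariant under translation and reflection. Also $W(\lambda A)\le W(A)$ for $0<\lambda\le1$, since each Voronoi cell is convex and contains its site. Finally, $W(A)=E\exp\max_a(\langle g,a\rangle-|a|^2/2)$. Applying Jensen's inequality to $\lambda A$ gives

$$E\max_{a\in A}\langle g,a\rangle\le\lambda^{-1}\log W(A)+\tfrac\lambda2\max_{a\in A}|a|^2. \tag{8}$$

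Call an index set *$m$-separated* if $nE(X_{1j}-X_{1l})^2>32m$ for all distinct $j,l$ in it. Let $\mu$ be the least integer $m\ge\nu$ such that every $m$-separated set has at most $e^m$ elements. Let $\tau$ send each index to a nearest element of a maximal $\mu$-separated set. This gives the first two properties.

*Bounding $\mu$.* If $\mu=\lceil\nu\rceil$, then $\mu\le2\nu$. Otherwise $m=\mu-1\ge\nu$, and there is an $m$-separated set of size $\lceil e^m\rceil$. By Chernoff's bound, all squared distances between its columns exceed $16m$, except with probability $2e^{2m}e^{-4m}\le e^{-\nu}$. On that event, each of these columns is misidentified among them in (2) with probability at most $e^me^{-2m}\le e^{-1}$. Hence $\hat W\ge e^{m-1}$. In both cases $\mu\le\log\hat W+2\nu$.

*Bounding $R$.* Let $Z=\max_j\sum_iD_{ij}^2$. Symmetrization and the contraction principle [15] give $EZ\le32\mu+4R$. By (C1), except with probability $2e^{-\nu}$,

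$$Z\le66\mu+8R,\qquad\hat R\ge R/2-\mu.$$

Apply (8) to the columns $D_{\cdot j}$ in one fiber of $\tau$, and to their negatives. This gives at most $2e^\mu$ Gaussian maxima. Each is $\sqrt Z$-Lipschitz in $g$ and has mean at most $\lambda^{-1}\log\hat W+\lambda Z/2$. By Gaussian concentration, taking the largest adds at most $\sqrt{2Z(\mu+1)}\le\lambda Z/2+(\mu+1)/\lambda$ to this bound.

Rademacher averages are at most $1.26$ times Gaussian averages. Taking $\lambda=1/42$, we obtain

$$R/2-\mu\le\hat R\le53(\log\hat W+2\mu)+0.03(66\mu+8R).$$

Therefore $R\le C(\log\hat W+\mu)$. □

From now on, $\nu=\log(35/\beta)$, and $\mu,\tau,\Delta$ come from Lemma A.2. In particular,

$$P\{\Delta/\sqrt n\le C\hat r\}\ge1-3e^{-\nu}. \tag{9}$$

**Proof of Theorem 2.1.** By (9), it suffices to show that

$$P\{|E^*f(V^*)-Ef(V)|>Cd^2\Delta/\sqrt n\}\le4e^{-\nu}. \tag{10}$$

Rescaling the offsets, we may work with $S=\sqrt nV$ and $S^*=\sqrt nV^*$. Put $S^\circ=\sum_i\xi_i(X_i-\theta)$ and $f_\tau(x)=f(x_{\tau(1)},\dots,x_{\tau(s)})$. The function $f$ is $d$-Lipschitz in the sup norm. After equal linear forms are merged, each maximum in $f_\tau$ has at most $(e^\mu+1)^d\le e^{2d\mu}$ terms.

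*Passing to $f_\tau$.* By symmetrization, $E|f(S)-f_\tau(S)|\le2dR$. By Khintchine's inequality, $\sqrt n|\bar D_j|\le(\sum_iD_{ij}^2)^{1/2}\le2\hat R$. Hence $E^*|f(S^*)-f_\tau(S^*)|\le3d\hat R$. By (C1), this is at most $6d\Delta$ except with probability $e^{-\nu}$.

*Changing the centering.* We have $S^\circ-S^*=(\sum_i\xi_i)(\bar X-\theta)$. By Hoeffding's inequality, except with probability $e^{-\nu}$,

$$E^*|f_\tau(S^*)-f_\tau(S^\circ)|\le d\max_j|V_{\tau(j)}|\le Cd\mu.$$

*Comparing means.* Unconditionally, $S$ and $S^\circ$ are sums of independent centered vectors with the same covariance. Each linear form of each summand lies in $[-d,d]$. Two applications of Lemma A.1 give $|Ef_\tau(S)-Ef_\tau(S^\circ)|\le240d^2\mu$.

*Concentration.* Let $Z=E^*f_\tau(S^\circ)$, and let $Z_i$ be the same quantity with the $i$th summand deleted. Jensen's inequality gives $Z_i\le Z$. Suppose first that $f_\tau$ is a single maximum, attained at the index $J=J(\xi)$. Evaluating the reduced maximum at $J$ yields

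$$Z-Z_i\le d\,E^*|E^*(\xi_i\mid J)|\le d.$$

Since $\xi$ is sub-Gaussian, $|E^*(\xi\mid J=e)|^2\le2\log(1/P^*\{J=e\})$. The entropy of $J$ is at most $2d\mu$, so $\sum_i(Z-Z_i)^2\le4d^3\mu$. Both bounds pass to convex combinations. By (C2), $|Z-EZ|\le Cd^2\mu$ except with probability $2e^{-\nu}$.

Adding the four bounds proves (10). □

The next lemma passes from maxima to order statistics. Consider

$$U(x)=\max_m\{\ell_m\text{-}\max(x_j:j\in B_m)-t_m\},$$

where $m$ ranges over a finite set. The index sets $B_m$ may be random, independently of the data and the signs, and probabilities below average over them. If $|B_m|<\ell_m$, the $m$th term is $-\infty$.

**Lemma A.3.** *Let $d=1+\sum_m(\ell_m-1)$, $t\in\mathbb R$ and $\delta>0$. With probability at least $1-16e^{-\nu}$,*

$$P\{U(V)>t+\delta\}\le P^*\{U(V^*)>t\}+\frac{Cd^2\Delta}{\delta\sqrt n},$$

*and the same holds with $(P,V)$ and $(P^*,V^*)$ interchanged.*

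**Proof.** Let

$$\Psi_{m,\ell}(x)=\max_{A\subset B_m,\,|A|\le\ell}\ \sum_{j\in A}(x_j-t_m-t).$$

Then $\Psi_{m,\ell}-\Psi_{m,\ell-1}=(\ell\text{-}\max(x_j:j\in B_m)-t_m-t)_+$. Consequently,

$$(U-t)_+=\max_m\Bigl\{\Psi_{m,\ell_m}+\sum_{m'\ne m}\Psi_{m',\ell_{m'}-1}\Bigr\}-\sum_m\Psi_{m,\ell_m-1}.$$

After averaging over the $B_m$, this is a difference of two members of $\mathcal C_d$. Apply (10) to the four functions arising from $t$ and $t+\delta$, and use

$$\delta1\{U>t+\delta\}\le(U-t)_+-(U-t-\delta)_+\le\delta1\{U>t\}.\qquad\square$$

Terms with $\ell_m=1$ add nothing to $d$. The following lemma will let us use such terms at all high thresholds. Write $N_x(t)=\#\{j:x_j>t\}$.

**Lemma A.4.** *Let $Z=n^{-1/2}\sum_iY_i$, where the $Y_i$ are independent centered vectors in $[-1,1]^s$. For $t\in\mathbb R$ and $\delta>0$, with $0/0=0$,*

$$E\,\frac{N_Z(t+\delta)}{N_Z(t)}\le2e^{-\delta t/32}.$$

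**Proof.** Put $\lambda=\delta/32$ and $h=\lambda/\sqrt n$. Fix $j$, and let $E_j$ denote expectation under the law tilted by $e^{\lambda Z_j}$. Since $Ee^{\lambda Z_j}\le e^{\lambda^2/2}$,

$$E\frac{1\{Z_j>t+\delta\}}{N_Z(t)}\le e^{-\lambda t}E_j\frac{1\{Z_j>t+\delta\}}{N_Z(t)}.$$

Under the tilted law the $Y_i$ are independent, with densities $w_i\in[e^{-2h},e^{2h}]$ relative to their original laws. Keep $Y_i$ with probability $e^{-2h}/w_i(Y_i)\ge1-4h$, and otherwise redraw it from its original law. The resulting normalized sum $Z'$ has the original law of $Z$.

Given the $Y_i$, with probability at least $1/2$ no more than $8hn$ terms are redrawn. In that case $\|Z-Z'\|_\infty\le\delta/2$. So $N_{Z'}(t+\delta/2)\le N_Z(t)$, and $Z_j>t+\delta$ implies $Z'_j>t+\delta/2$. Hence

$$E_j\frac{1\{Z_j>t+\delta\}}{N_Z(t)}\le2E\frac{1\{Z_j>t+\delta/2\}}{N_Z(t+\delta/2)}.$$

The expectations on the right sum over $j$ to at most one. □

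**Proof of Theorem 2.2.** Suppose that nonrandom $u,\varepsilon>0$ and $\eta\ge0$ have the following property. For each $t$, with probability at least $1-16e^{-\nu}$,

$$\begin{aligned}P\{\Gamma_0(V)>t+u\}&\le P^*\{\Gamma_\eta(V^*)>t\}+\varepsilon,\\ P^*\{\Gamma_0(V^*)>t+u\}&\le P\{\Gamma_\eta(V)>t\}+\varepsilon.\end{aligned} \tag{11}$$

For $\varepsilon<\alpha$, take $t=q(\alpha,0)-2u$ in the first line and $t=q(\alpha-\varepsilon,\eta)$ in the second. With probability at least $1-32e^{-\nu}$, we get

$$q(\alpha,0)\le\hat q(\alpha-\varepsilon,\eta)+2u,\qquad\hat q(\alpha,0)\le q(\alpha-\varepsilon,\eta)+u. \tag{12}$$

Together with (9), the total failure probability is $35e^{-\nu}=\beta$.

For (i), Lemma A.3 with $U=\Gamma_0$ gives (11) with $\eta=0$ and $u=Cd^2\Delta/(\varepsilon\sqrt n)$. The claim follows.

For (ii), let $\varepsilon=C_1(\Delta/\sqrt n)^{1/11}$, with $C_1$ large. Choose $C_0$ so that $\hat\varepsilon\ge2\varepsilon$ on the event in (9). If $\varepsilon\ge\alpha$, the claim is trivial on that event. Otherwise, by (12) and monotonicity, it suffices to prove (11) with $u=\eta=\varepsilon$.

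Absorb $t$ into the template, and put $\delta=\varepsilon/3$. Let $Z$ stand for either $V$, or $V^*$ given the data. Lemma A.4 applies in both cases. Choose $m_0=\lceil C\varepsilon^{-2}\log(e/\varepsilon)\rceil$ so that

$$e^{-(m_0\delta)^2/2}\le\varepsilon^2,\qquad\frac1{m_0}\le\frac\varepsilon5,\qquad\sum_{m>m_0}2m^4e^{-m\delta^2/32}\le\frac\varepsilon5. \tag{13}$$

Suppose some $c_k\le-m_0\delta$. By the Hoeffding and Markov inequalities, $N_Z(c_k)\ge(1-\varepsilon)s$ with probability at least $1-\varepsilon$. Then $\Gamma_\varepsilon(Z)>0$, so (11) is trivial. We may therefore assume $c_k>-m_0\delta$ for all $k$.

*Rounding the template.* Let $m$ range over $\{\lceil c_k/\delta\rceil:c_k<\infty\}$, and put $\kappa_m=\min\{k:c_k\le m\delta\}$. Then

$$\Gamma_0(x)>3\delta\ \Longrightarrow\ N_x((m+2)\delta)\ge\kappa_m\ \text{ for some }m, \tag{14}$$

$$\Gamma_\varepsilon(x)\le0\ \Longrightarrow\ N_x(m\delta)<(1-\varepsilon)\kappa_m\ \text{ for all }m. \tag{15}$$

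*Sampling the coordinates.* Define $U$ with $t_m=m\delta$ as follows, where $\ell=\lceil8\varepsilon^{-2}\log(10m_0/\varepsilon)\rceil$.

* If $m\le m_0$ and $\kappa_m\le2\ell$, let $B_m$ contain every index, and put $\ell_m=\kappa_m$.
* If $m\le m_0$ and $\kappa_m>2\ell$, include each index independently with probability $\ell/((1-\varepsilon/2)\kappa_m)$, and put $\ell_m=\ell$.
* If $m>m_0$, include each index independently with probability $\min(1,m^2/\kappa_m)$, and put $\ell_m=1$.

Say that $B_m$ *detects* a set if it contains at least $\ell_m$ of its elements.

For $m\le m_0$, a set of size at least $\kappa_m$ escapes detection with probability at most $e^{-\varepsilon^2\ell/8}\le\varepsilon/(10m_0)$, by Chernoff's bound. A set of size below $(1-\varepsilon)\kappa_m$ is detected with at most the same probability.

For $m>m_0$, a set of size at least $\kappa_m$ escapes with probability at most $e^{-m^2}\le\varepsilon/5$. A set of size below $\kappa_m/m^4$ is detected with probability at most $m^{-2}$.

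By (14), it follows that

$$\Pr\{\Gamma_0(Z)>3\delta\}\le\Pr\{U(Z)>2\delta\}+\varepsilon/5. \tag{16}$$

Next suppose that $\Gamma_\varepsilon(Z)\le0$ and $U(Z)>\delta$. Then some $B_m$ detects $\{j:Z_j>(m+1)\delta\}$. By (15), one of three things happens.

1. For some $m\le m_0$, the detected set has size below $(1-\varepsilon)\kappa_m$. There are at most $2m_0$ such $m$, so this has probability at most $\varepsilon/5$.
2. For some $m>m_0$, the detected set has size below $\kappa_m/m^4$. This has probability at most $\sum_{m>m_0}m^{-2}\le\varepsilon/5$.
3. For some $m>m_0$, $N_Z((m+1)\delta)/N_Z(m\delta)>m^{-4}$. By Lemma A.4, Markov's inequality and (13), this has probability at most $\varepsilon/5$.

Hence

$$\Pr\{U(Z)>\delta\}\le\Pr\{\Gamma_\varepsilon(Z)>0\}+3\varepsilon/5. \tag{17}$$

Finally, apply Lemma A.3 with $t=\delta$. Here $d\le1+4m_0\ell\le C\varepsilon^{-4}\log^2(e/\varepsilon)$. The error is at most

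$$C\varepsilon^{-9}\log^4(e/\varepsilon)\,(\varepsilon/C_1)^{11}\le\varepsilon/5$$

for a large absolute $C_1$. Combining this with (16) and (17) proves both lines of (11). □

**Proof of Corollary 2.1.** By Theorem 2.2(ii), $\hat c\ge q(\alpha-\beta,0)$ with probability at least $1-\beta$. This gives (i).

If $\hat\varepsilon\le\varepsilon$, then $\hat c\le\hat q(\alpha-\beta-\varepsilon,\varepsilon)+\varepsilon$. The statistic $\Gamma_\varepsilon$ equals $\Gamma'_0$ for the template $c'_l=\min\{c_k:\lceil(1-\varepsilon)k\rceil=l\}$, and $\Gamma'_\varepsilon\le\Gamma_{2\varepsilon}$. Applying the interchanged inequality of Theorem 2.2(ii) to $c'$ gives (ii). Both arguments remain valid if $\hat\varepsilon$ is enlarged. □

**Proof of Theorem 3.1.** Let $I$ index the true hypotheses. We may assume $|I|\ge k$. Theorem 2.1 of [22] states that, if $\hat c_K\ge\hat c_I$ for all $K\supset I$, then

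$$k\text{-FWER}_P\le P\{k\text{-}\max(T_{n,j}:j\in I)>\hat c_I\}.$$

The hypothesis holds because $\hat\varepsilon$ is common to all $K$, and adding coordinates cannot decrease the value at a given rank. Since $T_{n,j}\le V_j$ for $j\in I$, Corollary 2.1(i) applied to these coordinates bounds the right side by $\alpha$. □

**Proof of Theorem 4.1.** With probability at least $1-\alpha$, $\Gamma_0(V)\le\hat c$. On this event, for every $k$, at most $k-1$ coordinates of $V$ exceed $c_k+\hat c$. Every true $H_j$ has $T_{n,j}\le V_j$, and both claims follow. □

**Proof of Proposition 5.1.** Let $Z$ be $n^{-1/2}$ times a sum of $n$ i.i.d. bounded centered variables, with variance $\sigma^2$ and third moment $\mu_3$. For $z\asymp n^{1/4}$, Cramér's expansion ([20], Chapter VIII) gives

$$\log\Pr\{Z>\sigma z\}=-\frac{z^2}2+\frac{\mu_3z^3}{6\sigma^3\sqrt n}+O(\log n).$$

With $z=\sqrt{2\log s}+v$ and $v$ fixed, this becomes

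$$\log(s\Pr\{Z>\sigma z\})=\sqrt{2\log s}\,\Bigl(\frac{\kappa\mu_3}{3\sigma^3}-v\Bigr)+O(\log n).$$

The $V_j$ are independent and have $\mu_3=\sigma^2/2$. Hence $\max_jV_j=\sigma\sqrt{2\log s}+\kappa/6+o_P(1)$.

Each coordinate of $V^\circ=n^{-1/2}\sum_i\xi_i(X_i-\theta)$ has $\mu_3=0$. A union bound gives $\max_jV^\circ_j\le\sigma\sqrt{2\log s}+o_P(1)$. Also $\|V^*-V^\circ\|_\infty=O_P(\sqrt{\log s/n})=o_P(1)$. By Markov's inequality for the conditional tail probabilities, $\hat q(\alpha,0)\le\sigma\sqrt{2\log s}+o_P(1)$. □

**Proof of Proposition 5.2.** Suppose $\mathcal F$ is Donsker. It is then pregaussian, and for each $r>0$ it splits into finitely many pieces of $L^2(Q)$-diameter at most $r$, say $N(r)$ of them. We use subadditivity and the inequality $\log W(A)\le E\max_{a\in A}\langle g,a\rangle$ of [25]. Writing $O_i$ for the observations, we get

$$\log\hat W(\mathcal F)\le\log N(r)+E_g\sup_{\|f-f'\|\le r}\sum_ig_i(f-f')(O_i).$$

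For a bounded Donsker class, $n^{-1/2}\sum_ig_if(O_i)$ is asymptotically equicontinuous in $L^2(Q)$ ([24], Theorem 2.9.2). The mean of a Gaussian seminorm is at most a constant times its median [15]. So the last term, divided by $\sqrt n$, tends to zero in probability as $n\to\infty$ and then $r\to0$.

Conversely, suppose $\mathcal F$ is pregaussian and $\log\hat W(\mathcal F)=o_P(\sqrt n)$. Apply Lemma A.2 with $\nu=3$. It gives $\Delta=o(\sqrt n)$ uniformly over finite subclasses, and $\tau$ moves each function by at most $\sqrt{32\mu/n}=o(1)$ in $L^2(Q)$.

Let $\omega(r)$ be the expected $L^2(Q)$-modulus of continuity of the limiting Gaussian process, so that $\omega(r)\to0$ as $r\to0$. Replace each function by its image under $\tau$, and apply Lemma A.1 to the at most $e^{2\mu}$ resulting differences. For large $n$,

$$E\max_{\|f-f'\|\le r}(V_f-V_{f'})\le\omega(2r)+C\Delta/\sqrt n.$$

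By monotone convergence the bound extends to $\mathcal F$. This is asymptotic equicontinuity. Since a bounded pregaussian class is totally bounded, $\mathcal F$ is Donsker. □
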